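\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.2in]{geometry}

\newcommand{\mc}{\mathcal}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}^{\infty}}
\newcommand{\HP}{\mathbb{HP}^{\infty}}
\newcommand{\MS}{\mathbf{Mat}_{\bullet}}
\newcommand{\rK}{\overline{K}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\hocolim}{hocolim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{myeg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

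\begin{document}

\title{Minor-closed classes of matroids, symmetric powers, and K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eppolito, Jun and Szczesny embedded the stable homotopy groups of spheres in the K-groups of matroids. We determine the complement of this embedding, as a spectrum, for several classical minor-closed classes. For series-parallel matroids it is the symmetric square $SP^2(\Sph)$ of the sphere spectrum, and for any larger class closed under $2$-sums it is built from $SP^2(\Sph)$ with one piece for each $3$-connected member. For graphic matroids it is the cofiber of an explicit map from a Thom spectrum over $BO(2)$ to $SP^2(\Sph)$, and away from $2$ it is $\Sph\vee\Sigma\HP$. We also treat binary, ternary and quaternary matroids. For classes closed under free extension, we identify the rank filtration with the symmetric power filtration of $H\ZZ$.
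\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute the algebraic K-theory of several classical minor-closed classes of matroids, including the series-parallel, graphic and ternary ones. The answers are integral, and take the form of equivalences of spectra. We first recall the problem and the work closest to ours.

\subsection{The K-theory of matroids}

Eppolito, Jun and Szczesny \cite{EJS} showed that the category $\MS$ of pointed matroids and strong maps is proto-exact in the sense of \cite{DK}, as is its full subcategory on any minor-closed collection. They proved that $K_0(\MS)\cong\ZZ^2$, and that the free matroids induce injections
\begin{equation}\label{inj}
\pi_n^s(\Sph)\hookrightarrow K_n(\MS),\qquad n\ge 0.
\end{equation}
Jun, Sistko and Wright \cite[Remark 5.6]{JSW} asked whether these are proper in positive degrees. Using free coextensions, Wittich \cite{Wit} proved that \eqref{inj} is onto for $n=1$, and he conjectured that $K(\MS)\simeq\Sph\vee H\ZZ$.

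By a \emph{class} we mean a collection $\mc M$ of matroids which contains the loop and the coloop and is closed under isomorphism, minors and direct sums. We omit base points. For every class there is a splitting
\[
K(\mc M)\simeq\Sph\vee\rK(\mc M),
\]
and $\pi_n\rK(\mc M)$ is the cokernel of the analogue of \eqref{inj} (Corollary \ref{split}). Our aim is to find $\rK(\mc M)$. Most of the classical classes are not closed under free extension or coextension, and their answers turn out to be quite different from $H\ZZ$.

\subsection{Matroid complexes and graph complexes}

The filtration on which we rely is a spectrum-level relative of the matroid complexes of \cite{ABGW,BBZ}. For graphs, the rational homology of a complex combining deletion and contraction is known by work of Khoroshkin, Willwacher and \v Zivkovi\'c \cite{KWZ}. It is generated by a class of degree one and the odd wheels, and Patzt and Willwacher \cite{PW} relate it to the rational K-theory of $\ZZ$. The rational part of Theorem B below has the same shape.

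We borrow two ideas from the rational theory of the contraction differential. Conant, Gerlits and Vogtmann \cite{CGV} discard graphs with a cut vertex, and Willwacher \cite{Wil} uses tree decompositions to discard graphs which are not $3$-connected. Here both steps must be done integrally, with deletion and contraction present at once. Rank filtrations go back to Quillen \cite{Q2} and Rognes \cite{Ro}, and their relation to symmetric powers was studied by Arone and Lesh \cite{AL}.

\subsection{The K-theory of minor-closed classes}

We do not distinguish a pointed space from its suspension spectrum. For a finite set $E$, let $S^E$ be the one-point compactification of $\mathbb R^E$. Let $SP^r(\Sph)$ be the $r$-th symmetric power of the sphere spectrum, so that $SP^\infty(\Sph)=H\ZZ$.

\begin{thmA}[\S\ref{sec:three} and \S\ref{sec:sp}]
Let $\mc M$ be a class which is closed under $2$-sums and contains $U_{1,3}$ and $U_{2,3}$. Then $\rK(\mc M)$ has an exhaustive filtration which begins with $SP^2(\Sph)$ and whose further quotients are
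\[
\bigvee_M \Sigma^{-1}\bigl(S^{E(M)}\bigr)_{h\Aut M},\qquad n=4,5,\dots,
\]
where $M$ runs over the isomorphism classes of $3$-connected members of $\mc M$ with $n$ elements. In particular,
\[
K(\text{\rm series-parallel matroids})\simeq\Sph\vee SP^2(\Sph).
\]
\end{thmA}

Let $\gamma_k$ be the plane representation of $O(2)$ in which a rotation acts by its $k$-th power.

\begin{thmB}[Theorem \ref{graphic}]
If $\mc M$ is the class of graphic matroids or of cographic matroids, then
\[
K(\mc M)\simeq\Sph\vee\cofib\bigl(\theta\colon BO(2)^{\gamma_1\oplus\gamma_2}\to SP^2(\Sph)\bigr)
\]
for an explicit map $\theta$. This map vanishes after inverting $2$, and
\[
K(\mc M)[\tfrac12]\simeq(\Sph\vee\Sph\vee\Sigma\HP)[\tfrac12].
\]
\end{thmB}

For a field $F$, scalar multiplication gives an action of the topological group $BF^\times$ on Quillen's spectrum $K(F)$.

\begin{thmC}[\S\ref{sec:fields} and \S\ref{sec:quat}]
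For binary and ternary matroids,
\[
\rK(\text{\rm binary})\simeq K(\FF_2),\qquad \rK(\text{\rm ternary})\simeq K(\FF_3)_{hB\FF_3^\times}.
\]
For quaternary matroids, with $\Gamma=\mathrm{Gal}(\FF_4/\FF_2)$, the spectrum $\rK$ is the homotopy pushout of
\[
K(\FF_2)\longleftarrow K(\FF_2)\wedge B\Gamma_+\longrightarrow\bigl(K(\FF_4)_{hB\FF_4^\times}\bigr)_{h\Gamma}.
\]
\end{thmC}

\begin{thmD}[\S\ref{sec:free}]
Let $\mc M$ be a class closed under free extension. For $1\le r\le\infty$, let $\mc M_r$ consist of its members whose components have rank at most $r$. Then the rank function induces compatible equivalences $\rK(\mc M_r)\simeq SP^r(\Sph)$.
\end{thmD}

Theorem D applies to the matroids representable over any infinite field. It also applies to all matroids, where the case $r=\infty$ is Wittich's conjecture. Theorem A applies to regular matroids, planar matroids, and matroids representable over $\FF_q$ with $q\ge5$, but we do not obtain closed formulas for those classes.

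\subsection{Outline of this paper}

Section \ref{sec:systems} sets up a framework which covers matroids, graphs and vector configurations. Section \ref{sec:rank} uses the rank filtration to prove Theorem D and the binary and ternary cases of Theorem C. In Section \ref{sec:three} we reduce to $3$-connected objects and finish Theorem C. Section \ref{sec:sp} treats series-parallel objects and finishes Theorem A. Theorem B is proved in Section \ref{sec:graphs}.

\section{Minor systems and their K-theory}\label{sec:systems}

Our reference for matroids is \cite{Ox}. All pushouts and quotients of spectra are homotopy pushouts and cofibers.

\subsection{The Q-construction}

\begin{mydef}
A \emph{minor system} $\mc C$ is a symmetric monoidal groupoid, freely generated under $\oplus$ by a groupoid of \emph{connected} objects, with the following structure. Each object $x$ has a finite set $E(x)$ of \emph{edges}, and $E(x\oplus y)=E(x)\sqcup E(y)$. For disjoint $A,B\subseteq E(x)$ there is a \emph{minor} $x/A\backslash B$ with edge set $E(x)\setminus(A\cup B)$. Minors are functorial in isomorphisms, transitive, and compatible with sums. A \emph{map} of systems preserves edges, minors and sums.
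\end{mydef}

\begin{myeg}\label{examples}
\begin{enumerate}
\item Every class of matroids is a minor system.
\item An object of $\mc V_F$ is an $F$-vector space with a finite spanning family of subspaces $L_e$ of dimension at most one. Its minor $(A,B)$ lives in $\sum_{e\notin B}L_e/\sum_{e\in A}L_e$, and its components are those of its matroid. The system $\mc P_F$ has the same objects, with isomorphisms taken up to a scalar on each component.
\item An object of $\mc G$ is a finite graph without loops, together with a finite set of \emph{free loops}. Parallel edges and isolated vertices are allowed. A free loop is an edge without vertices, and is a component by itself. An edge whose ends are identified by a contraction becomes a free loop. Erasing all isolated vertices gives a system $\mc G'$, and cutting all graphs into their blocks gives a system $\mc B$. There are maps
\[
\mc G\to\mc G'\to\mc B\to\{\text{graphic matroids}\}.
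\]
Every edge consists of two half-edges, on which isomorphisms act. Thus a single bridge has automorphism group $\Sigma_2$. The $n$-cycle $C_n$ has the dihedral automorphism group $D_n$ of order $2n$, where $C_1$ is the free loop.
\end{enumerate}
\end{myeg}

Let $Q\mc C$ be the category in which a morphism $y\to x$ is a pair $(A,B)$ with an isomorphism $y\cong x/A\backslash B$. The category $Q\mc C/x$ is equivalent to the face poset of the cube $[0,1]^{E(x)}$. The face corresponding to $(A,B)$ has coordinates $1$ on $A$ and $0$ on $B$.

For a finite pointed set $T$, let $Q\mc C(T)$ be the category of objects whose components are labelled by $T\setminus *$. The components of a minor inherit their labels. A pointed map changes the labels and discards the components sent to $*$. Since $Q\mc C(T)\simeq(Q\mc C)^{T\setminus*}$, the nerves form a special $\Gamma$-space \cite{Se}; we suppress the standard strictification. Define $K(\mc C)$ to be the desuspension of its spectrum. Let $\rK(\mc C)$ be the quotient of $K(\mc C)$ by the K-theory of the sums of loops.

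For a class $\mc M$, the category $Q\mc M$ is Quillen's Q-construction on the corresponding subcategory of $\MS$. Edgewise subdivision identifies its realization with that of the Waldhausen construction, as in \cite[\S1.9]{Wa}. This space is connected, so the groups $\pi_nK(\mc M)$ are the K-groups of \cite{EJS}.

\subsection{Cells}

Write $y\le x$ if $y$ is a direct summand of a minor of $x$. A collection of objects is \emph{closed} if it is downward closed. It is \emph{convex} if it contains every object lying between two of its members. A closed collection $\mc A$ defines a sub-$\Gamma$-space, and hence a spectrum $K(\mc A)$.

A convex collection $U$ of nonzero objects is a difference $\mc A\setminus\mc A'$ of closed collections. We put $K(U)=K(\mc A)/K(\mc A')$. This depends only on $U$, because the simplices of the quotient $\Gamma$-space, other than the base point, are the chains which end in $U$.

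If $\mc Q'$ is a sieve in a category $\mc Q$, with complement $U$, then
\begin{equation}\label{hocolim}
|\mc Q|/|\mc Q'|\simeq\hocolim_{x\in U}\ |\mc Q/x|\,/\,|\mc Q'/x|,
\end{equation}
where the homotopy colimit is pointed. Indeed, the homotopy colimits over $\mc Q$ of $|\mc Q/x|$ and $|\mc Q'/x|$ are $|\mc Q|$ and $|\mc Q'|$, and their quotient is a point for $x\in\mc Q'$. For a convex collection in a minor system, the term on the right is
\[
\square_U(x)=[0,1]^{E(x)}/(\text{faces whose minors are not in }U).
\]

\begin{lem}\label{cells}
Let $U$ be a convex collection of nonzero objects.
\begin{enumerate}
\item Filter $K(U)$ by the number of edges. The $n$-th quotient is
\[
\bigvee_x\Sigma^{-1}\bigl(S^{E(x)}\bigr)_{h\Aut x},
\]
taken over the isomorphism classes of connected $x\in U$ with $n$ edges.
\item If $V\subseteq U$ is convex and contains the connected members of $U$, then $K(V)\simeq K(U)$.
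\item If all members of $U$ are connected, then $K(U)\simeq\Sigma^{-1}\hocolim_U\square_U$.
\item Suppose that all connected objects have edges, and that the connected members of $U$ have no nontrivial automorphisms. Then $H_*(\Sigma K(U))$ is computed by a complex whose basis is the set of isomorphism classes of these members. The boundary of $x$ is the signed sum of those facets $x/e$ and $x\backslash e$ of its cube which are connected members of $U$.
\end{enumerate}
\end{lem}

\begin{proof}
Refine the filtration by the number $k$ of components. By \eqref{hocolim}, each quotient $\Gamma$-space is a wedge of terms
\[
T\mapsto\bigl(S^{E(x)}\wedge T^{\wedge k}\bigr)_{h\Aut x}.
\]
At $T=S^m$ this is $(km-1)$-connected, so its spectrum is contractible when $k\ge2$. This proves (1).

For (2), let $W$ consist of the members of $U$ which lie below a member of $V$. Both maps $K(V)\leftarrow K(W)\to K(U)$ are equivalences by (1). In (3), the $\Gamma$-space is $T\wedge\hocolim_U\square_U$. In (4), the first differential of the filtration is induced by the boundary of the cube, and a disconnected facet lands in a stably trivial wedge summand.
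\end{proof}

Part (1) is natural for maps which send connected members to connected members. Such a map $\widetilde U\to U$ therefore induces an equivalence if it is an equivalence on the groupoids of connected members. More generally, suppose that it is invariant under a group $G$ and exhibits the second groupoid as the homotopy quotient of the first. Then $K(\widetilde U)_{hG}\simeq K(U)$. Here we allow $G=BF^\times$.

\begin{cor}\label{split}
For every class, $K(\mc M)\simeq\Sph\vee\rK(\mc M)$. The free matroids induce a split injection $\pi_n^s(\Sph)\to K_n(\mc M)$, whose cokernel is the finitely generated group $\pi_n\rK(\mc M)$. The dual class has an equivalent $\rK$.
\end{cor}

\begin{proof}
By Lemma \ref{cells}(1), the system of finite sets has K-theory $\Sph$. The forgetful map to this system has two sections, given by loops and by coloops. The cofiber of either section is the fiber of the forgetful map. Finite generation follows from Lemma \ref{cells}(1). Duality gives an isomorphism of Q-constructions which exchanges loops and coloops.
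\end{proof}

The next lemma will let us forget the sizes of parallel and series classes. Let $\mc F$ be either the category of finite sets and injections, or that of finite linear orders and increasing injections. Let $\square_j(A)$ be the quotient of $[0,1]^A$ by the points which have a coordinate $1$ or fewer than $j$ nonzero coordinates. Put
\[
F_j=\hocolim_{A\in\mc F,\ |A|\ge j}\square_j(A).
\]

\begin{lem}\label{mult}
The spaces $F_0$ and $F_2$ are contractible, and $S^1=\square_1(\mathrm{pt})\to F_1$ is an equivalence.
\end{lem}

\begin{proof}
The category $\mc F_{\ge1}$ of nonempty objects is contractible, by the natural maps $A\to A\sqcup\mathrm{pt}\leftarrow\mathrm{pt}$. The maximum of the coordinates is a natural equivalence $\square_1(A)\to S^1$, which proves the claim about $F_1$. The space $F_2$ is the cofiber of $\square_1(\mathrm{pt})\to F_1$. Finally, $\square_0(A)$ is $S^0$ for $A=\emptyset$ and is contractible otherwise, so $F_0$ is the suspension of $|\mc F_{\ge1}|$.
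\end{proof}

\subsection{Filtering by rank}

Let $r\colon\mc C\to\mathbb N$ be additive and not increased by minors, and suppose that its zeros are the sums of loops. Assume that a minor of a loopless object with the same value of $r$ is loopless. Let $U_n$ be the collection of loopless objects with $r=n$, and put $L_n=\hocolim_{U_n}\square_{U_n}$.

Let $\mc Y$ be a symmetric monoidal category with a subadditive $\mathbb N$-valued \emph{size}, which does not decrease along morphisms. Assume that the subcategory $\mc Y_{\le0}$ is trivial. Filter the $\Gamma$-space $Y(T)\simeq|\mc Y|^{T\setminus*}$ by total size.

\begin{lem}\label{compare}
Let $f\colon Q\mc C\to\mc Y$ be symmetric monoidal, with $f(x)$ of size at most $r(x)$. Suppose that $f$ induces equivalences $L_n\to|\mc Y_{\le n}|/|\mc Y_{\le n-1}|$ for all $n\ge1$. Then for $1\le n\le\infty$ it identifies $\rK(\{r\le n\})$ with the desuspended spectrum of $Y_{\le n}$.
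\end{lem}

\begin{proof}
The map $f$ collapses the sums of loops. By Lemma \ref{cells}(2), the inclusion $K(U_n)\to K(\{r=n\})$ is an equivalence. The $\Gamma$-space of $U_n$ has value $\bigvee\bigwedge_{t\in T\setminus *}L_{n_t}$ at $T$, where the wedge is over all $(n_t)$ with sum $n$, and $L_0=S^0$. The quotient $Y_{\le n}(T)/Y_{\le n-1}(T)$ decomposes in the same way. So $f$ is an equivalence on each filtration quotient.
\end{proof}

\section{Free extensions and vector configurations}\label{sec:rank}

\subsection{Classes closed under free extension}\label{sec:free}

\begin{proof}[Proof of Theorem D]
Let $\mc Y$ have objects $n\in\mathbb N$, of size $n$. A morphism $m\to n$ is a pair $(a,b)\in\mathbb N^2$ with $a+m+b=n$. Its nerve is the edgewise subdivision of the bar construction on $\mathbb N$. Hence $Y_{\le n}(T)\cong SP^n(S^1\wedge T)$, with spectrum $\Sigma SP^n(\Sph)$. Define $f$ by $M\mapsto r(M)$ and
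\[
(A,B)\mapsto\bigl(r(A),\ r(M)-r(E(M)\setminus B)\bigr).
\]
The category $\mc Y/n$ is the poset of integer subintervals of $[0,n]$. Its proper part consists of two points if $n=1$, and is contractible if $n\ge2$. By \eqref{hocolim}, the quotient $|\mc Y_{\le n}|/|\mc Y_{\le n-1}|$ is $S^1$ for $n=1$ and is contractible otherwise.

For $M\in U_n$, the space $\square_{U_n}(M)$ is the suspension of the quotient of the simplex on $E(M)$ by its non-spanning faces. Let $\mc E_n$ be the category of nonempty loopless members of $\mc M$ of rank at most $n$, with embeddings as morphisms. Applying \eqref{hocolim} to this category gives
\[
L_n\simeq\Sigma\bigl(|\mc E_n|/|\mc E_{n-1}|\bigr).
\]
For $n\ge1$ and $M\in\mc E_n$, let $M^+$ be the extension by an element $e$ with $r(S\cup e)=\min(r(S)+1,n)$ for $S\subseteq E(M)$. It adds a coloop or is a free extension, so it lies in $\mc M$. The natural embeddings $M\to M^+\leftarrow U_{1,1}$ show that $\mc E_n$ is contractible.

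Thus $L_n$ is contractible for $n\ge2$. As $\mc E_0$ is empty, $L_1$ is the circle given by the coloop, on which $f$ is an equivalence. Lemma \ref{compare} now applies. The collections $\{r\le n\}$ and $\mc M_n$ have the same connected members, which completes the proof.
\end{proof}

\subsection{Binary and ternary matroids}\label{sec:fields}

\begin{pro}\label{vector}
For every field $F$, the ambient vector space induces an equivalence $\rK(\mc V_F)\simeq K(F)$, and $\rK(\mc P_F)\simeq K(F)_{hBF^\times}$.
\end{pro}

\begin{proof}
Let $\mc Y$ be the Q-construction of finite-dimensional vector spaces, filtered by dimension. Fix $V$ of dimension $n\ge1$. Let $J$ be the poset of layers $W_0\subseteq W_1$ in $V$, ordered by inclusion of intervals, and let $J'$ be the complement of its maximum $(0,V)$.

Let $\mc J$ be the category of triples $(x,A,S)$, where $x$ is a finite family of lines in $V$ and $A\subseteq S\subseteq E(x)$. A morphism to $(x',A',S')$ is an inclusion of families with $A'\subseteq A\subseteq S\subseteq S'$. Taking the spans of $A$ and $S$ gives a functor $\mc J\to J$. Let $\mc J'$ be the preimage of $J'$. By \eqref{hocolim}, the map in Lemma \ref{compare} is obtained from $|\mc J|/|\mc J'|\to|J|/|J'|$ by taking homotopy orbits under $GL(V)$. Here the non-spanning families contribute only to the base point.

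The comma category over $(W_0,W_1)$ consists of the triples with $W_0\subseteq\langle A\rangle$ and $\langle S\rangle\subseteq W_1$. Choose a finite family $N$ of lines spanning $W_0$. The natural maps
\begin{multline*}
(x,A,S)\to(x\sqcup N,A,S\sqcup N)\leftarrow(x\sqcup N,A\sqcup N,S\sqcup N)\\
\to(x\sqcup N,N,S\sqcup N)\leftarrow(N,N,N)
\end{multline*}
contract this category. By Quillen's Theorem A \cite{Q1}, both $\mc J\to J$ and $\mc J'\to J'$ are equivalences. Lemma \ref{compare} gives the first claim.

Scalars are natural automorphisms of the identity on $Q\mc V_F(T)$ and on $Y(T)$. So $BF^\times$ acts on both, and the equivalence is equivariant. The map $\mc V_F\to\mc P_F$ is invariant. On each connected object of positive rank it divides the automorphism group by the central subgroup $F^\times$. The second claim follows from Lemma \ref{cells}(1).
\end{proof}

A representation over $\FF_2$ or $\FF_3$ is determined by its matroid up to projective equivalence \cite{BL}. Also, a linear automorphism fixing every line of a connected configuration is a scalar. Hence $\mc P_{\FF_2}$ and $\mc P_{\FF_3}$ are equivalent to the classes of binary and ternary matroids. This proves the first two assertions of Theorem C.

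\section{Reduction to 3-connected objects}\label{sec:three}

In this section $\mc C$ is a class as in Theorem A, a system $\mc P_F$, or the system $\mc B$.

\subsection{Tree decompositions}

We use the theorem of Tutte \cite{Tu} and Cunningham--Edmonds \cite{CE}; see also \cite[\S8.3]{Ox}. It says that a connected object with at least three edges is, in a unique way, an iterated $2$-sum along a tree of the following kind. Each node has at least three elements. It is a circuit (type S), a cocircuit (type P), or $3$-connected with at least four elements (type R). Adjacent nodes are not both of type S or both of type P.

Each edge of the tree contributes a \emph{virtual} element to its two nodes, and the other elements are \emph{real}. In $\mc P_F$, the virtual element is the line in which the spans of the two sides meet. In $\mc B$, it is an edge joining their two common vertices. Objects with at most two edges have no nodes.

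Let $s(x)$ and $p(x)$ count the S-nodes and P-nodes in all components of $x$, and put
\[
\rho(x)=\sum_{N\text{ of type R}}\bigl(|E(N)|-2\bigr).
\]
The objects with $\rho=0$ are the \emph{series-parallel} ones. They form a subsystem $\mc C_0$, by the next lemma.

\begin{lem}\label{remove}
Let $y$ be obtained from a connected object $x$ by deleting or contracting a real element $e$ of a node $N$.
\begin{enumerate}
\item[(a)] If $N$ has type R, then $\rho(y)<\rho(x)$.
\item[(b)] Suppose that $e$ is deleted from a P-node or contracted in an S-node. Then $y$ is connected, and its tree is obtained by removing $e$ from $N$. If only two elements remain in $N$, then $N$ is suppressed, and its neighbors are merged if both have type S or both have type P.
\item[(c)] In the remaining cases $y$ is disconnected, and $\rho(y)\le\rho(x)$. If equality holds, then neither $s$ nor $p$ increases, and $s+p$ decreases.
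\end{enumerate}
Consequently minors do not increase $\rho$, and minors which preserve $\rho$ increase neither $s$ nor $p$.
\end{lem}

\begin{proof}
In (a), the minor $N'$ of $N$ is connected. The sum of $|E(N'')|-2$ over all nodes $N''$ of $N'$ is $|E(N')|-2=|E(N)|-3$. The R-nodes of $y$ are those of $N'$ and those of $x$ other than $N$, so $\rho$ drops. Part (b) follows from uniqueness of the tree.

In (c), the other elements of $N$ become coloops if $e$ is deleted, and loops if $e$ is contracted. So $y$ is a sum of one-element objects and of the branches at $N$, with their virtual elements deleted or contracted respectively. The neighbors of $N$ have a different type from $N$, so these removals fall under (a) or (b). The node $N$ itself disappears.
\end{proof}

\begin{pro}\label{reduction}
For $m\ge2$, the inclusion of the $3$-connected objects with $m+2$ edges into $\{\rho=m\}$ induces an equivalence
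\[
\bigvee_x\Sigma^{-1}\bigl(S^{E(x)}\bigr)_{h\Aut x}\simeq K(\{\rho=m\}).
\]
\end{pro}

\begin{proof}
Filter $\{\rho=m\}$ lexicographically by $s$ and then by rank. Let $V$ consist of the connected members of one filtration quotient. A minor of the same rank is a spanning restriction, and a loopless matroid with a connected spanning restriction is connected. So $V$ is convex, and Lemma \ref{cells}(2),(3) applies to it. By Lemma \ref{remove}, every morphism in $V$ is a sequence of deletions from P-nodes which merge no S-nodes.

Given $x\in V$, call two elements of its R-nodes and S-nodes equivalent if they are joined by an edge of the tree or through a P-node. Call the equivalence classes \emph{points}. Let $\hat x$ be the parallel connection of the R-nodes and S-nodes, with one edge at each point. Then $x$ is obtained from $\hat x$ by replacing the edge at each point $q$ with a parallel class $A_q$, which may be empty. Morphisms in $V$ preserve $\hat x$.

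Put $j_q=1$ if $q$ lies on only one node, or on exactly two nodes which both have type S. Put $j_q=0$ otherwise. A choice of the sets $A_q$ gives a member of $V$ exactly when $|A_q|\ge j_q$ for all $q$. For a class of matroids, this uses closure under $2$-sums. It follows that
\[
\hocolim_V\square_V\simeq\bigvee_{\hat x}\Bigl(\bigwedge_qF_{j_q}\Bigr)_{h\Aut\hat x}.
\]
If $\hat x$ has at least two R- or S-nodes, then some point of an R-node lies on a second such node. That point has $j_q=0$, so the summand is contractible by Lemma \ref{mult}. Otherwise $\hat x$ is a single R-node with $m+2$ edges, and all $j_q$ equal $1$. By the same lemma, the inclusion of $(S^{E(\hat x)})_{h\Aut\hat x}$ in the summand is an equivalence.
\end{proof}

The value $\rho=1$ does not occur. Filtering by $\rho$ therefore proves Theorem A, apart from the computation of $\rK(\mc C_0)$ in Section \ref{sec:sp}.

\subsection{Quaternary matroids}\label{sec:quat}

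\begin{proof}[End of the proof of Theorem C]
A binary matroid has at most one representation over any field, up to projective equivalence \cite{BL}. So the objects of $\mc P_{\FF_4}$ with binary matroid form a subsystem equivalent to the binary matroids, on which $\Gamma$ acts trivially. By Proposition \ref{vector}, the spectra $\rK$ of the two systems are $K(\FF_4)_{hB\FF_4^\times}$ and $K(\FF_2)$. It remains to show that
\[
\bigl(K(\mc P_{\FF_4})/K(\text{binary})\bigr)_{h\Gamma}\longrightarrow K(\text{quaternary})/K(\text{binary})
\]
is an equivalence. By Proposition \ref{reduction}, we need only compare the groupoids of $3$-connected non-binary objects.

Kahn \cite{Ka} proved that a $3$-connected quaternary matroid has only one representation over $\FF_4$, up to projective equivalence and the action of $\Gamma$. If the matroid is not binary, it has a $U_{2,4}$-minor, whose cross-ratio is moved by Frobenius. So $\Gamma$ acts freely and transitively on its representations. The second groupoid is thus the homotopy quotient of the first.
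\end{proof}

\section{Series-parallel matroids and graphs}\label{sec:sp}

In this section $\mc C_0$ is either the class $\mc M_0$ of series-parallel matroids or the system $\mc B_0$. Let $\mc C^{\rm bond}$ consist of the objects whose components have rank at most one. Let $\mc C^{\rm cyc}$ consist of those whose components have nullity at most one. Their intersection $\mc C^{\le2}$ consists of the objects whose components have at most two edges.

\begin{lem}\label{twonodes}
The spectrum $K(\mc C_0)$ is the pushout of $K(\mc C^{\rm bond})\leftarrow K(\mc C^{\le2})\to K(\mc C^{\rm cyc})$.
\end{lem}

\begin{proof}
The pushout is the K-theory of the union $\mc C^{\rm bond}\cup\mc C^{\rm cyc}$, whose connected members are those with at most one node. Filter the complement of this union by $s+p$. Let $V$ consist of the connected objects with $s+p=k$, where $k\ge2$. By Lemma \ref{remove}, a minor of a member of $V$ which preserves $s+p$ arises from removals of type (b) that suppress no node. In particular, $V$ is convex.

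Morphisms in $V$ preserve the tree with its types. In $\mc B_0$ they also preserve the cyclic order of the virtual edges on each S-node, and the gluings of their ends. Fix these data. Objects are then obtained by independently placing real elements on each node, and $\square_V$ is a smash product over the nodes. So $\hocolim_V\square_V$ is a wedge of homotopy orbits of smash products with one factor for each node.

A leaf of the tree carries at least two real elements. They form a finite set, or a linear order in the case of an S-node of a graph. The corresponding factor is $F_2$, after reflecting the cube if the leaf has type S. It is contractible by Lemma \ref{mult}.
\end{proof}

In a system whose connected objects all have edges, the diagonal of the cube of $x$ is a loop in the Q-construction. It defines the \emph{class} $[x]\colon B\Aut(x)_+\to K$. As usual for $\Gamma$-spaces, the class of a sum whose summands are permuted transitively is the transfer followed by the class of one summand. The \emph{unit} $\Sph\to\rK$ is the class of a bridge or coloop, restricted to the trivial group.

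Let $e,v\colon D_2\to\Sigma_2$ be the actions on the edges and on the vertices of $C_2$. The kernel $\Sigma_2$ of $e$ flips both edges. Let $t\colon BD_{2+}\to B\Sigma_{2+}$ be the transfer to this kernel. Let $j\colon BD_{2+}\to BO(2)_+$ be the standard inclusion, and let $i$ be its restriction to $B\Sigma_{2+}$. Finally, let $\tau,c\colon B\Sigma_{2+}\to\Sph$ be the transfer and the collapse map.

\begin{pro}\label{pushouts}
The spectra $\rK(\mc B_0)$ and $\rK(\mc M_0)$ are the pushouts of
\[
B\Sigma_{2+}\xleftarrow{\ v\ }BD_{2+}\xrightarrow{\ it-j\ }BO(2)_+
\qquad\text{and}\qquad
\Sph\xleftarrow{\ c\ }B\Sigma_{2+}\xrightarrow{\ \tau-c\ }\Sph .
\]
The forgetful map is induced by a map of diagrams which is $e$ on the middle term. On every term the unit is the inclusion of the base point.
\end{pro}

\begin{proof}
We identify the three terms of Lemma \ref{twonodes} modulo loops, starting with graphs.

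\emph{The middle term.} The square of $C_2$ is a union of two triangles, which meet along the diagonal and are exchanged by $D_2$. One triangle gives a homotopy from the restriction of $[C_2]$ to $B\Sigma_{2+}$ to the sum of the classes of the bridge and the loop. We obtain a map to $K(\mc B^{\le2})$ from the pushout of
\[
K(\text{bridges})\vee K(\text{loops})\longleftarrow B\Sigma_{2+}\longrightarrow BD_{2+}.
\]
It is an equivalence by Lemma \ref{cells}(1). Modulo loops the left arrow is an equivalence. Hence $[C_2]\colon BD_{2+}\to\rK(\mc B^{\le2})$ is an equivalence.

\emph{Bonds.} The connected objects of rank one form a convex collection $V\simeq B\Sigma_2\times\mc F_{\ge1}$. The maximum of the coordinates is a natural equivalence $\square_V\to S^1$. Thus $\rK(\mc B^{\rm bond})\simeq|V|_+\simeq B\Sigma_{2+}$, and $[C_2]$ corresponds to $v$.

\emph{Cycles.} Now let $V$ consist of the cycles $C_n$ with $n\ge1$. Using the minimum of the coordinates, we get
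\[
K(\mc B^{\rm cyc})/K(\text{bridges})\simeq|V|_+.
\]
The category $V$ is the subcategory of injections in the dihedral category. Its inclusion is a homotopy equivalence by Quillen's Theorem A, since the comma categories are the categories of simplices of standard simplices viewed as semi-simplicial sets. The dihedral category has classifying space $BO(2)$, with the standard inclusions of the groups $D_n$ \cite{FL}. Let $q\colon K(\mc B^{\rm cyc})\to BO(2)_+$ be the resulting quotient map.

Replacing each edge by a separate bridge on the same half-edges is a retraction $\epsilon$ onto $K(\text{bridges})=B\Sigma_{2+}$. So
\[
(\epsilon,q)\colon K(\mc B^{\rm cyc})\to B\Sigma_{2+}\vee BO(2)_+
\]
is an equivalence. It sends the class of the bridge to $(1,0)$, that of the loop to $(1,i)$, and $[C_2]$ to $(t,j)$. Therefore $i\epsilon-q$ induces an equivalence $\rK(\mc B^{\rm cyc})\simeq BO(2)_+$ which sends $[C_2]$ to $it-j$.

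The same three steps apply to matroids. There the loop and coloop have no automorphisms, $\Aut U_{1,2}=\Sigma_2$, and both categories $V$ are $\mc F_{\ge1}$. The forgetful map sends $[C_2]$ to $[U_{1,2}]\circ e$.
\end{proof}

Let $\lambda\colon\RP\to\Sph$ be the restriction of $\tau$ to the reduced summand $B\Sigma_2=\RP$. The second pushout is the cofiber of $\lambda$. The following standard facts therefore complete the proof of Theorem A.

\begin{lem}\label{KP}
\begin{enumerate}
\item A stable self-map of $\RP$ which is nonzero on $H_1$ is an equivalence.
\item If $X$ is the suspension spectrum of a connected space, every map $X\to\Sph_{(2)}$ factors through $\lambda$.
\item The cofiber of $\lambda$ is $SP^2(\Sph)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), write $H^*(\RP;\FF_2)=\FF_2[u]$. If $2^a$ is the largest power of $2$ dividing $k$, then $Sq^{2^a}u^k=u^{k+2^a}$. Repeating this operation takes each $u^k$ to some $u^{2^b}$, which is also reached from $u$. So the map is nonzero on every $u^k$.

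Part (2) is the Kahn--Priddy theorem \cite{KP}, which gives a $2$-local section of $\Omega^\infty\lambda$ over the base point component.

For (3), one has $SP^2(\Sph)/\Sph\simeq\Sigma\RP$ by \cite{JTTW}. Also $\pi_1SP^2(\Sph)=\pi_1H\ZZ=0$, by Theorem D and Lemma \ref{cells}(1), because connected matroids with at most three elements have rank at most two. The attaching map $\RP\to\Sph$ is therefore nonzero on $\pi_1$. By (2) it is $\lambda\psi$ for some $\psi$, and $\psi$ is an equivalence by (1).
\end{proof}

\section{Algebraic K-theory of graphic matroids}\label{sec:graphs}

Whitney's theorem \cite{Wh} says that every isomorphism between the cycle matroids of simple $3$-connected graphs comes from a unique isomorphism of graphs. By Proposition \ref{reduction}, there is therefore a pushout square
\begin{equation}\label{square}
\begin{CD}
\rK(\mc B_0) @>{w}>> \rK(\mc B)\\
@V{\varphi}VV @VVV\\
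\rK(\mc M_0) @>>> \rK(\text{graphic}).
\end{CD}
\end{equation}
We first show that its upper right corner is the sphere spectrum.

\subsection{K-theory of blocks}

\begin{lem}\label{vertices}
The spectrum $\rK(\mc G)$ is contractible. The connecting map $\partial\colon\rK(\mc G')\to\Sigma K(\text{\rm isolated vertices})=\Sph$ and the unit $\Sph\to\rK(\mc G')$ are equivalences.
\end{lem}

\begin{proof}
Apply Lemma \ref{compare} with $r$ the number of vertices. Let $\mc Y$ be the discrete monoid $\{0,1\}$ with $1+1=1$, with sizes $0$ and $1$, and let $f(x)=1$ exactly when $x$ has a vertex. A loopless graph on $n$ given vertices is a choice of a finite set of edges for each pair of vertices. Thus
\[
L_n=\Bigl(F_0^{\wedge\binom n2}\Bigr)_{h\Sigma_n}.
\]
This is $S^0$ for $n=1$ and is contractible for $n\ge2$, as the lemma requires. The classifying space of the monoid $\mc Y$ is contractible, so $\rK(\mc G)\simeq0$.

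By Lemma \ref{cells}(1), there is a cofiber sequence $K(\text{isolated vertices})\to\rK(\mc G)\to\rK(\mc G')$, and the bridge generates $\pi_0\rK(\mc G')$. The remaining claims follow.
\end{proof}

\begin{lem}\label{trees}
The inclusion of the sums of bridges into the forests of $\mc G'$ induces an equivalence on $K$. The same holds for the inclusion of the sums of directed bridges into the disjoint unions of directed paths.
\end{lem}

\begin{proof}
The \emph{shape} of a tree is obtained by suppressing its vertices of degree two. Order the shapes linearly, first by the number of leaves and then by the number of vertices. A component of a minor of a tree has the same shape or a smaller one. So it suffices to show that $K(U)\simeq0$, where $U$ consists of the forests which have a given largest shape $\sigma$ and are not sums of bridges.

Equip every component of shape $\sigma$ with an identification of its shape with $\sigma$. These identifications pass to minors. For a segment they are directions. The resulting collection $\widetilde U$ satisfies $K(\widetilde U)_{h\Aut\sigma}\simeq K(U)$. By Lemma \ref{cells}(4), its homology is computed by a complex whose basis is the set of subdivisions of $\sigma$ with at least two edges. We show that this complex is acyclic.

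Suppose that $\sigma$ has at least three leaves. The complex is then a tensor product over the edges of $\sigma$. Consider an edge ending at a leaf, and let $\langle k\rangle$ be its subdivision into $k\ge1$ edges, numbered towards the leaf. We have $d\langle1\rangle=0$. For $k\ge2$, contracting any edge gives $\langle k-1\rangle$. So does deleting the last edge, while every other deletion disconnects the tree. Hence
\[
d\langle k\rangle=\pm\sum_{a=1}^{k-1}(-1)^a\langle k-1\rangle,
\]
and this tensor factor is acyclic.

If $\sigma$ is a segment, the generators are $\langle k\rangle$ for $k\ge2$, and both end edges may be deleted. Now $d\langle k\rangle=\pm\sum_{a=2}^{k-1}(-1)^a\langle k-1\rangle$, which again gives an acyclic complex. This case also proves the statement for directed paths.
\end{proof}

\begin{pro}\label{blocks}
The map $K(\mc G')\to K(\mc B)$ is an equivalence. Hence the unit $\Sph\to\rK(\mc B)$ is an equivalence.
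\end{pro}

\begin{proof}
Filter both systems by the number $m$ of edges which are not bridges. Minors do not increase $m$, and the map preserves it. For $m=0$ the claim follows from Lemma \ref{trees}.

Let $m\ge1$. A minor with the same $m$ is obtained by removing bridges. It has the same family $\beta$ of blocks other than bridges, where free loops count as blocks. So the $m$-th quotients split according to the isomorphism type of $\beta$. Let $U$ and $U^{\mc B}$ be the collections in $\mc G'$ and $\mc B$ with a given $\beta$. Let $U^0\subseteq U$ consist of the disjoint unions of the members of $\beta$ with a forest.

In both $U^0$ and $U^{\mc B}$, the only possible connected member is $\beta$ itself. By Lemma \ref{cells}(1), the composite
\[
K(U^0)\to K(U)\to K(U^{\mc B})
\]
is an equivalence. It suffices to give a homotopy section of the first map.

For $x\in U$, form $x^+$ by detaching each block of $\beta$ from the rest of the graph, and joining each vertex of that block to its former position by a new bridge. Contracting the new bridges gives $x$. Deleting them gives an object $x^0\in U^0$. These constructions commute with removing old bridges and with changing labels. So we have natural transformations $x\to x^+\leftarrow x^0$ on $U(T)$, natural in $T$ and compatible with $E(\beta)$.

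The projection $\square_U(x)\to S^{E(\beta)}$ is a natural equivalence. By \eqref{hocolim}, the $\Gamma$-space of $U$ is thus the Thom space of the bundle $\mathbb R^{E(\beta)}$ over $|U(T)|$, and likewise for $U^0$. Therefore $x\mapsto x^0$ induces the required section.
\end{proof}

\subsection{Inverting 2}

We identify $\rK(\mc B)$ with $\Sph$ by means of $\partial$. Since the unit factors through $\rK(\mc B_0)$, the map $w$ in \eqref{square} is split surjective.

\begin{lem}\label{odd}
After inverting $2$, the map $\varphi$ vanishes on the fiber of $w$.
\end{lem}

\begin{proof}
Let $\mc O$ be the system of sums of directed bridges and directed cycles, including directed free loops. It has forgetful maps
\[
a\colon\rK(\mc O)\to\rK(\mc B_0),\qquad b\colon\rK(\mc O)\to\rK(\mc M^{\rm cyc}),
\]
where $\mc M^{\rm cyc}$ is the class of sums of circuits and coloops. We claim that $wa$ factors through $b$.

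Let $\vec{\mc G}$ be the system of disjoint unions of directed paths, directed cycles and isolated vertices, and let $\vec{\mc G}'$ be obtained by erasing isolated vertices. By Lemmas \ref{trees} and \ref{cells}(1), $\rK(\vec{\mc G}')\to\rK(\mc O)$ is an equivalence. Under it, $wa$ becomes the connecting map of
\[
K(\text{isolated vertices})\to\rK(\vec{\mc G})\to\rK(\vec{\mc G}').
\]

Define a system $\mc H$ whose connected objects are the circuits, the coloop and an isolated vertex. Minors of loops are as usual. A minor of any other connected matroid is the usual minor, together with one new vertex for each deleted edge. There is one exception: if nothing is deleted from a circuit and at most one edge remains, we add a single new vertex. These rules record the vertices of out-degree zero which are created in a directed path or cycle.

Sending a directed graph to its matroid, together with its vertices of out-degree zero, is therefore a map $\vec{\mc G}\to\mc H$. It is the identity on isolated vertices. We also have a cofiber sequence
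\[
K(\text{isolated vertices})\to\rK(\mc H)\to\rK(\mc M^{\rm cyc}).
\]
The claim follows from naturality of the connecting maps.

Now invert $2$. Reversal of directions gives $\rK(\mc O)_{h\Sigma_2}\simeq\rK(\mc B^{\rm cyc})$. By Proposition \ref{pushouts}, we have $\rK(\mc B^{\rm cyc})\simeq\rK(\mc B_0)$ and $\rK(\mc M^{\rm cyc})\simeq\rK(\mc M_0)\simeq\Sph$. Thus $a$ has a section, given by half the transfer, and $b$ is identified with $\varphi a$. The claim now gives $w=u\varphi$ for some self-map $u$ of $\Sph[\frac12]$. Restricting to the unit shows that $u$ is an equivalence.
\end{proof}

\subsection{The spectrum}

Let $g\colon BD_2\to BO(2)$ be the map of reduced suspension spectra induced by $it-j$. Define $Z$ and $\delta$ by the cofiber sequence
\[
BD_2\xrightarrow{\ (v,g)\ }\RP\vee BO(2)\longrightarrow Z\xrightarrow{\ \delta\ }\Sigma BD_2 .
\]
We identify $SP^2(\Sph)$ with the cofiber of $\lambda$.

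\begin{thm}\label{graphic}
There is an equivalence $Z\simeq BO(2)^{\gamma_1\oplus\gamma_2}$. Up to homotopy, there is a unique map $\theta\colon Z\to SP^2(\Sph)$ which vanishes after inverting $2$ and lifts
\[
\Sigma e\circ\delta\colon Z\longrightarrow\Sigma\RP=SP^2(\Sph)/\Sph .
\]
Its cofiber is $\rK(\text{\rm graphic})$, which becomes $\Sph\vee\Sigma\HP$ after inverting $2$.
\end{thm}

\begin{proof}
By Propositions \ref{pushouts} and \ref{blocks}, the fiber of $w$ is equivalent to $\rK(\mc B_0)/\Sph=Z$. Let $\theta$ be the restriction of $\varphi$ to this fiber. By \eqref{square}, its cofiber is $\rK(\text{graphic})$. It vanishes after inverting $2$ by Lemma \ref{odd}. Modulo the unit, the second diagram in Proposition \ref{pushouts} becomes $0\leftarrow\RP\to0$. Hence $\theta$ lifts $\Sigma e\circ\delta$, for the appropriate choice of suspension coordinate.

Next we identify $Z$. A simple $3$-connected graph has at least six edges. By Proposition \ref{reduction}, the spectrum $\Sigma Z\simeq\rK(\text{graphic})/\rK(\mc M_0)$ is $4$-connected. So $Z$ is $3$-connected.

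Let $t'$ be the self-map of $BD_{2+}$ given by $t$ followed by the inclusion. The double coset formula gives $t'^2=2t'$, so $t'-1$ is an involution. Since $it-j=j(t'-1)$, the cofiber of $g$ is equivalent to that of $j$. The unit circle of $\gamma_2$ is $O(2)/D_2$, so this cofiber is $BO(2)^{\gamma_2}$. We obtain a cofiber sequence
\[
Z\longrightarrow BO(2)^{\gamma_2}\xrightarrow{\ \alpha\ }\Sigma\RP .
\]
The unit circle of $\gamma_1$ is $O(2)/D_1$, and $\gamma_2$ restricts on $D_1$ to the sum of the trivial and sign representations. This gives a second cofiber sequence
\[
\Sigma\RP\xrightarrow{\ \iota\ }BO(2)^{\gamma_2}\longrightarrow BO(2)^{\gamma_1\oplus\gamma_2}.
\]
Both $Z$ and $BO(2)^{\gamma_1\oplus\gamma_2}$ are $3$-connected, so $\alpha$ and $\iota$ are isomorphisms on $H_2$. By Lemma \ref{KP}(1), $\alpha\iota$ is an equivalence. The fiber of $\alpha$ is therefore equivalent to the cofiber of $\iota$, which is the first assertion.

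In particular, $Z$ is the suspension spectrum of a connected space. Two lifts of $\Sigma e\circ\delta$ differ by a map which factors through $\Sph\to SP^2(\Sph)$. Such a map vanishes at $2$ by Lemma \ref{KP}(2). Since $SP^2(\Sph)$ is rationally $H\mathbb Q$ and $H^{-1}(Z;\mathbb Q)=0$, a map $Z\to SP^2(\Sph)$ is determined by its localizations at $2$ and away from $2$. This proves uniqueness.

Finally, after inverting $2$ the spectra $BD_2$ and $\RP$ vanish, so $Z\simeq BO(2)$ and $SP^2(\Sph)\simeq\Sph$. The maps $BO(2)\to BSO(3)\leftarrow BSU(2)=\HP$ are homology equivalences with coefficients in $\ZZ[\frac12]$.
\end{proof}

Together with Corollary \ref{split}, this proves Theorem B.

\begin{rmk}
We note two consequences.
\begin{enumerate}
\item The groups $\pi_n^s(\RP)$ are $\ZZ/2$, $\ZZ/2$, $\ZZ/8$ for $n=1,2,3$. By Lemma \ref{KP}, the groups $\pi_nSP^2(\Sph)$ are therefore $0,0,\ZZ/3,0$ for $n=1,2,3,4$. So for graphic matroids the injection \eqref{inj} is onto in degrees $1$, $2$ and $4$, while
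\[
K_3(\text{graphic})\cong\ZZ/24\oplus\ZZ/3 .
\]
This agrees with Theorem C. Binary matroids with at most five elements are series-parallel, so the two classes have the same $K_3$, and $K_3(\FF_2)=\ZZ/3$.
\item For every $n$,
\[
K_n(\text{graphic})[\tfrac12]\cong\bigl(\pi_n^s(\Sph)\oplus\pi_n^s(\Sph)\oplus\pi_{n-1}^s(\HP)\bigr)[\tfrac12].
\]
\end{enumerate}
\end{rmk}

\end{document}
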